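\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\cha}{\operatorname{char}}
\renewcommand{\phi}{\varphi}

\title[Fifteen Cubics and Equations of Degree 5 and 6]{Fifteen Cubics and the Theorems\\ of Hermite and Joubert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of \name{Hermite} and \name{Joubert}, the second and fourth terms of a separable equation of degree 5 or 6 can be removed by a change of generator (in degree 6 the characteristic must differ from 2). We give an elementary proof of the sharper version stated by \name{Kraft}. One argument covers both degrees: the obstruction is a polynomial of degree at most 39 which is divisible by fifteen different irreducible cubics. We use neither the invariants of binary forms nor the outer automorphism of $S_6$, and finite fields are treated without tables.
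\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Each generator of a separable field extension $L/K$ of degree $n$ satisfies an equation
$$
x^n+a_1x^{n-1}+a_2x^{n-2}+\cdots+a_n=0,
$$
and one may try to shorten this equation by choosing the generator well. \name{Hermite} \cite{Her61} for $n=5$ and \name{Joubert} \cite{Jou67} for $n=6$ found transformations which achieve $a_1=a_3=0$. The following form of their results, which includes finite fields and also gives $a_{n-1}=a_n$, is due to \name{Kraft} \cite{Kra06}.

\begin{mthm}
Let $L/K$ be a separable field extension of degree $n$.

{\rm(a)} If $n=5$ and $K\neq\FF_2$, then some generator $x$ of $L/K$ satisfies
$$
x^5+bx^3+cx+c=0\quad\text{with } b,c\in K.
$$
If $n=5$ and $K=\FF_2$, then some generator satisfies $x^5+x^3+1=0$.

{\rm(b)} If $n=6$ and $\cha K\neq2$, then some generator $x$ of $L/K$ satisfies
$$
x^6+bx^4+cx^2+dx+d=0\quad\text{with } b,c,d\in K.
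$$
\end{mthm}

\name{Kraft}'s proof treats the two degrees by different methods. Degree 5 rests on the description of all invariants of the binary quintic, and degree 6 on the outer automorphism of $S_6$. Finite fields require a bound on the size of the exceptional fields, followed by a table of fourteen irreducible quintics. The statement $a_1=a_3=0$ has also been proved by \name{Coray} \cite{Cor87}, through the arithmetic of cubic hypersurfaces. For $n=5$ and $K$ containing an algebraically closed field, \name{Brassil} and \name{Reichstein} \cite{BrR18} derive it from Galois cohomology and the \name{Tsen--Lang} theorem. For $n=5$, a non-zero element with $a_1=a_3=0$ can now also be obtained from the \name{Cassels--Swinnerton-Dyer} conjecture for cubic surfaces, proved by \name{Alexeev} and \name{Schreieder} \cite{AlS26}.

The purpose of this note is to prove the whole Main Theorem with first-year algebra. We write down one transformation for both degrees. If the roots of the given equation are permuted by a suitable involution of the projective line, then the transformed roots are symmetric about $0$, and so $a_1=a_3=0$. This happens on fifteen cubic hypersurfaces, which is too many for $a_1$ and $a_3$ to be non-zero anywhere. Over a finite field we find the generator directly from the \name{Frobenius} automorphism.

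For $n=5$ our transformation is \name{Hermite}'s, up to a symmetric factor, and the fifteen cubics are classical too. What we contribute is the common argument for both degrees and the treatment of finite fields; Remarks~\ref{origin}--\ref{clebsch} say what is borrowed. \name{Reichstein} has shown that the theorem does not extend to all higher degrees \cite{Rei99}, nor to degree 6 in characteristic 2 \cite{Rei14}.

\section{One covariant for both degrees}\label{covariant}

From now on $n$ is 5 or 6, and $s_k$ is the $k$th elementary symmetric function. Define a form $F$ of degree $m$ in $n-1$ variables by
\begin{align*}
n=5:&\quad F:=(t_1+t_2-t_3-t_4)(t_1+t_3-t_2-t_4)(t_1+t_4-t_2-t_3), & m&:=3,\\
n=6:&\quad F:=\textstyle\sum_{1\le j<k\le5}(t_j-t_k)^2, & m&:=2.
\end{align*}
In both cases $F$ is symmetric and depends only on the differences of its variables. For indeterminates $x_1,\ldots,x_n$ put
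\begin{equation}\label{defphi}
t_{ij}:=\frac1{x_i-x_j},\qquad p_i:=\prod_{j\neq i}(x_i-x_j),\qquad
\phi_i:=p_i^{\,m-1}\,F(t_{ij}\mid j\neq i).
\end{equation}
Then $\Phi:=(\phi_1,\ldots,\phi_n)$ is a rational \emph{covariant}: a permutation of the $x_i$ permutes the $\phi_i$ in the same way. Each $\phi_i$ depends only on the differences of the $x_j$, and is homogeneous of degree 5 if $n=5$ and of degree 3 if $n=6$. Moreover $p_i\phi_i\in\ZZ[x_1,\ldots,x_n]$. Hence $\Phi$ can be evaluated at any $n$ distinct elements of any field, and
$$
P_k:=p_1p_2\cdots p_n\cdot s_k(\Phi)
$$
is a symmetric homogeneous polynomial with integer coefficients. Its degree is $20+5k$ if $n=5$ and $30+3k$ if $n=6$.

We need two facts about $\Phi$. They are proved in sections~\ref{proofA} and~\ref{proofB}.

\begin{thA}
We have $P_1=P_3=0$. Thus $s_1(\Phi)=s_3(\Phi)=0$ over every field.
\end{thA}

\begin{thB}
Let $K$ be a field, with $\cha K\neq2$ if $n=6$. Then $s_{n-1}(\Phi)\neq0$ in $K(x_1,\ldots,x_n)$.
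\end{thB}

\begin{rem}\label{origin}
For $n=5$, \name{Hermite}'s covariant of degree 25 in \cite{Kra06} is $\pm p_1\cdots p_5\,\Phi$. For $n=6$ and characteristic zero, $\phi_i$ is a constant multiple of $g(x_i)/f'(x_i)$, where $f=\prod_j(X-x_j)$ and $g$ is the fourth transvectant of $f$ with itself. Transformations with denominator $f'$ go back to \name{Hermite}, and to our recollection \name{Brioschi} applied them to the sextic, so we claim no priority for the formula. It is not \name{Joubert}'s covariant. The latter is twisted by the outer automorphism, and therefore leads from $L$ to the twin sextic algebra of $L$, whereas $\Phi$ leads from $L$ to $L$.
\end{rem}

\section{Equations of degree 5 and 6}\label{equations}

For $\eta\in L$ let $s_k(\eta)\in K$ be the value of $s_k$ at the images of $\eta$ under the $n$ embeddings of $L$ over $K$. Up to sign, these are the coefficients of the characteristic polynomial $\chi$ of $\eta$. We call $\eta$ \emph{good} if
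$$
s_1(\eta)=s_3(\eta)=0\quad\text{and}\quad s_{n-1}(\eta)\neq0 .
$$
The next lemma holds over any field and reduces the Main Theorem to finding a good element.

\begin{lem}\label{good}
A good element generates $L/K$, and some multiple of it by an element of $K^*$ has an equation with $a_1=a_3=0$ and $a_{n-1}=a_n$.
\end{lem}

\begin{proof}
Write $\chi=X^n+a_1X^{n-1}+\cdots+a_n=h^k$, where $h$ is the minimal polynomial, and suppose that $k>1$. If $h=X+\alpha$ or $h=X^2+\alpha X+\beta$, then $a_1=k\alpha$ and $a_{n-1}$ is a multiple of $k\alpha$. Otherwise $k=2$ and $h=X^3+\alpha X^2+\beta X+\gamma$, so that $a_1=2\alpha$, $a_3=2\gamma+2\alpha\beta$ and $a_5=2\beta\gamma$. In each case $a_1=a_3=0$ forces $a_{n-1}=0$, a contradiction. So $\chi$ is irreducible and $a_n\neq0$. Multiplying the element by $\mu\in K^*$ multiplies $a_j$ by $\mu^j$, and we take $\mu=a_{n-1}/a_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for infinite $K$]
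Let $\iota_1,\ldots,\iota_n$ be the embeddings of $L$ into a Galois closure $\Omega\supset L$, with $\iota_1$ the inclusion. Let $\omega_1,\ldots,\omega_n$ be a $K$-basis of $L$. For $\theta=\sum_jc_j\omega_j$, the vector $(\iota_1\theta,\ldots,\iota_n\theta)$ arises from $(c_1,\ldots,c_n)$ by the matrix $(\iota_i\omega_j)$, which is invertible by separability. The polynomial $p_1\cdots p_nP_{n-1}$ is non-zero over $K$ by Theorem~B. As $K$ is infinite, we can choose $\theta$ so that this polynomial does not vanish at $(\iota_1\theta,\ldots,\iota_n\theta)$.

Put $\eta_i:=\phi_i(\iota_1\theta,\ldots,\iota_n\theta)$. The group $\gal(\Omega/K)$ permutes the $\eta_i$ as it permutes the $\iota_i$. Hence $\eta_1\in L$ and $\iota_i\eta_1=\eta_i$. By Theorem~A and the choice of $\theta$, the element $\eta_1$ is good.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

Since the $P_k$ have integer coefficients, we may work over $\CC$.

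\begin{lem}\label{inversion}
$\Phi(1/x_1,\ldots,1/x_n)=-(x_1\cdots x_n)^{1-m}\,\Phi(x_1,\ldots,x_n)$.
\end{lem}

\begin{proof}
Inverting all the variables has the effect
$$
p_i\mapsto\frac{(-1)^{n-1}\,p_i}{x_i^{\,n-2}\cdot x_1\cdots x_n},\qquad
t_{ij}\mapsto x_i-x_i^2\,t_{ij}.
$$
As $F$ depends only on differences, its value in \eqref{defphi} is multiplied by $(-x_i^2)^m$. So $\phi_i$ is multiplied by
$$
(-1)^{m+(n-1)(m-1)}\;x_i^{\,2m-(n-2)(m-1)}\;(x_1\cdots x_n)^{1-m}.
$$
For $(n,m)=(5,3)$ and $(6,2)$ the sign is $-1$ and the exponent of $x_i$ is $0$.
\end{proof}

Now consider the following cubic, in which $x_6$ stands for $x_5$ if $n=5$:
\begin{align*}
D&:=\det\begin{pmatrix}1&x_1+x_2&x_1x_2\\ 1&x_3+x_4&x_3x_4\\ 1&x_5+x_6&x_5x_6\end{pmatrix}\\
&\phantom{:}=x_1x_2(x_5+x_6-x_3-x_4)+x_3x_4(x_1+x_2-x_5-x_6)\\
&\qquad+x_5x_6(x_3+x_4-x_1-x_2).
\end{align*}
Adding the same constant to all the $x_i$ amounts to column operations and leaves $D$ unchanged.

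\begin{lem}\label{fifteen}
The cubic $D$ is irreducible, and permuting $x_1,\ldots,x_n$ in $D$ produces fifteen pairwise non-proportional cubics.
\end{lem}

\begin{proof}
Setting $x_5=x_6=0$ gives $x_1(x_3x_4-x_2x_3-x_2x_4)+x_2x_3x_4$. This cubic is linear in $x_1$ with coprime coefficients, hence irreducible. So the cubic form $D$ is irreducible as well.

The pairs $\{1,2\}$, $\{3,4\}$ and, if $n=6$, $\{5,6\}$ can be read off from $D$: they are the two-element sets $\{i,j\}$ such that $x_ix_jx_k$ occurs in $D$ for every $k\notin\{i,j\}$. There are fifteen ways to choose two disjoint pairs from five indices, and fifteen ways to choose three disjoint pairs from six.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k=1$ or $3$. Take a zero $x\in\CC^n$ of $D$ with distinct coordinates and with $x_1+x_2\neq x_3+x_4$. We claim that $P_k(x)=0$.

Both the assumptions and the claim are unaffected by translating and rescaling $x$. Since $x_1+x_2\neq x_3+x_4$, a translation achieves $x_1x_2=x_3x_4$. This product is non-zero because the coordinates are distinct. Now
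$$
0=D(x)=(x_5x_6-x_1x_2)(x_3+x_4-x_1-x_2),
$$
so $x_5x_6$ has the same value. After rescaling we have
$$
x_1x_2=x_3x_4=x_5x_6=1,\quad\text{with } x_5=1\text{ if } n=5.
$$
Then $x_1\cdots x_n=1$, and inversion permutes the $x_i$. By Lemma~\ref{inversion}, $-\Phi(x)$ is a permutation of $\Phi(x)$. As $k$ is odd, $s_k(\Phi(x))=-s_k(\Phi(x))$, and the claim follows.

Thus $P_k\cdot(x_1+x_2-x_3-x_4)\prod_{i<j}(x_i-x_j)$ vanishes at all zeros of the irreducible cubic $D$, and so $D$ divides $P_k$. Being symmetric, $P_k$ is divisible by all fifteen cubics of Lemma~\ref{fifteen}, hence by their product, which has degree $45$. But $\deg P_k\le39$. Therefore $P_k=0$.
\end{proof}

\begin{rem}
The equation $D=0$ is the classical condition for three pairs of points to be in involution, and for $n=6$ the cubic $D$ is the polynomial from which \name{Joubert} starts. The product of the fifteen cubics is the skew invariant of the binary quintic or sextic; see \cite{Her61} and \cite{Chi06} for the quintic. Testing a covariant by translation and inversion is also classical, cf.\ \cite{Kra06}. The exponent of $x_i$ in the proof of Lemma~\ref{inversion} vanishes exactly when $(n-4)(m-1)=2$, which singles out the degrees 5 and 6.
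\end{rem}

\section{Proof of Theorem B}\label{proofB}

Let $n=5$. We evaluate $\Phi$ at $(u,1/u,v,1/v,1)$, where $u,v$ are indeterminates over $K$. Here $t_{51}+t_{52}=1=t_{53}+t_{54}$, and so $\phi_5=0$. For $i\le4$, exactly one of the four functions $t_{ij}$ has a pole along $u=v$. Hence none of the three factors of $F$ vanishes, and $\phi_i\neq0$. At this point we get $s_4(\Phi)=\phi_1\phi_2\phi_3\phi_4\neq0$.

Let $n=6$ and $\cha K\neq2$. Then $\phi_1\neq0$, because $F\neq0$ and $t_{12},\ldots,t_{16}$ are algebraically independent. Suppose that $s_5(\Phi)=0$. By Theorem~A the polynomial $\prod_i(X-\phi_i)$ is then even, so $-\phi_1=\phi_j$ for some $j$, and $j\neq1$. Permuting the variables, we find $\phi_i=-\phi_j$ for all $i\neq j$. This gives $\phi_1=-\phi_2=\phi_3=-\phi_1$, a contradiction. \qed

\begin{rem}
Both tests have counterparts in \cite{Kra06}, where one component is made to vanish in degree 5 and an even polynomial is excluded in degree 6. The two steps of section~\ref{equations} likewise follow that paper.
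\end{rem}

\section{The case of finite fields}\label{finitefields}

Let $K=\FF_q$, and let $\sigma$ be the \name{Frobenius} automorphism of $L/K$. This section does not use $\Phi$.

\begin{proof}[Proof of the Main Theorem for finite $K$ and $n=6$]
Here $q$ is odd. We have $L=M\oplus B$, where $M=\FF_{q^3}$ and $B:=\{\beta\mid\sigma^3\beta=-\beta\}$. Write $\Tr$ and $\Nm$ for the trace and norm of $M/K$, and fix $\alpha\in M$ with $\alpha\neq0$ and $\Tr\alpha=0$. The quadratic form $\beta\mapsto\Tr(\alpha\beta^2)$ on the three-dimensional space $B$ is non-degenerate, since $\beta B=M$ for $\beta\neq0$. Over a finite field of odd order, a non-degenerate quadratic form in at least two variables takes every non-zero value \cite[Ch.~IV, \S1.7]{Ser73}. So there is a $\beta\in B$ with $\Tr(\alpha\beta^2)=-\Nm(\alpha)$.

With $\alpha_i:=\sigma^i\alpha$ and $\beta_i:=\sigma^i\beta$, the characteristic polynomial of $\eta:=\alpha+\beta$ is $\prod_{i=0}^2\bigl((X-\alpha_i)^2-\beta_i^2\bigr)$. Expanding and using $\alpha_0+\alpha_1+\alpha_2=0$, we get
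$$
s_1(\eta)=0,\qquad s_3(\eta)=2\bigl(\Nm(\alpha)+\Tr(\alpha\beta^2)\bigr)=0 .
$$
If $s_5(\eta)$ were zero too, this polynomial would be even, and so $\sigma^j\eta=-\eta$ for some $j$. The components in $M$ would then give $\sigma^j\alpha=-\alpha$, hence $\alpha=\sigma^{3j}\alpha=-\alpha$, which is false. So $\eta$ is good.
\end{proof}

Now let $n=5$. Let $V\subset L$ be the four-dimensional space of elements of trace zero, and put $\tau:=\sigma+\sigma^{-1}$. On $V$ we have
$$
\tau^2+\tau-1=\sigma^2+\sigma+1+\sigma^{-1}+\sigma^{-2}=0 .
$$
The conjugates $\eta,\sigma\eta,\ldots,\sigma^4\eta$ identify $L\otimes_K\bar K$ with $\bar K^5$, where $\bar K$ is an algebraic closure of $K$, and $\sigma$ becomes the cyclic shift. By a \emph{line} we mean a one-dimensional subspace.

\begin{lem}\label{eigen}
Let $\lambda\in\bar K$ be a root of $T^2+T-1$, and let $E$ be the $\lambda$-eigenspace of $\tau$ on $V\otimes_K\bar K$. Then $\dim E=2$, the form $s_3$ vanishes identically on $E$, and $s_4$ does not.
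\end{lem}

\begin{proof}
A vector $(z_i)\in E$ satisfies $z_{i+1}=\lambda z_i-z_{i-1}$, so $\dim E\le2$. The space $E$ contains $(0,1,\lambda,-\lambda,-1)$ and its cyclic shifts. These five vectors span five different lines, because each has exactly one zero entry. Their entries are the roots of $X(X^2-1)(X^2-\lambda^2)$, so on each of them $s_3=0$ and $s_4=\lambda^2\neq0$. Finally, a binary cubic form which vanishes on five lines is zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem for finite $K$ and $n=5$]
Over $\FF_2$ the polynomial $X^5+X^3+1$ has no root and is congruent to $X^2$ modulo $X^2+X+1$. So it is irreducible, and its roots generate $L$. For $q>2$ we show that $V$ contains a good element.

\smallskip
\emph{Case 1: $T^2+T-1$ has a root $\lambda\in K$.} Then $q\ge4$. By Lemma~\ref{eigen}, the $\lambda$-eigenspace of $\tau$ in $V$ is a plane on which $s_3=0$. It has $q+1\ge5$ lines, and the non-zero quartic form $s_4$ vanishes on at most four of them. Any other line is spanned by a good element.

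\smallskip
\emph{Case 2: $T^2+T-1$ is irreducible over $K$.} Then $\cha K\neq5$, and $V$ is a two-dimensional vector space over the field $K[\tau]\simeq\FF_{q^2}$. So $V$ is the union of $q^2+1$ planes over $K$ which are stable under $\tau$ and meet pairwise only in $0$. Let $U$ be one of them. By Lemma~\ref{eigen}, the binary cubic form $s_3|_U$ vanishes on the two conjugate eigenlines of $\tau$ in $U\otimes_K\bar K$. It is therefore divisible by a quadratic form over $K$, and the remaining linear factor has a non-trivial zero in $U$. Thus \emph{$s_3$ vanishes on at least $q^2+1$ lines of $V$.}

Suppose that $s_4$ also vanishes on such a line $K\eta$. Since $\cha K\neq5$ we have $\eta\notin K$, so the minimal polynomial of $\eta$ is $X^5+bX^3+d$ with $d\neq0$. If $b$ were zero, then $\zeta:=\sigma(\eta)/\eta$ would be a primitive fifth root of unity. Then $\zeta+\zeta^{-1}$ would be a root of $T^2+T-1$ in $L$, which is impossible as $[L:K]$ is odd. So $b\neq0$, and after replacing $\eta$ by $(b^2/d)\eta$ the minimal polynomial is one of the $q-1$ polynomials
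$$
X^5+bX^3+b^2,\qquad b\in K^*.
$$
Hence \emph{$s_3$ and $s_4$ both vanish on at most $5(q-1)$ lines of $V$.}

Since $q^2+1-5(q-1)=(q-2)(q-3)$, there is a good element if $q>3$. If $q=3$, the polynomial with $b=1$ has the root $1$ and is not the minimal polynomial of any element. The bound then drops to $5$, which is less than $q^2+1=10$. By Lemma~\ref{good}, the Main Theorem is proved.
\end{proof}

\begin{rem}\label{clebsch}
The eigenspaces of Lemma~\ref{eigen} are among the 27 lines of the \name{Clebsch} diagonal surface $s_1=s_3=0$. Passing from two conjugate points of a cubic to the third point on their secant is a classical device, used for instance in \cite{Cor87} and \cite{BrR18}. The exception in the Main Theorem is genuine, since $X^5+bX^3+cX+c$ is reducible for all $b,c\in\FF_2$.
\end{rem}

\begin{thebibliography}{AlS26}

\bibitem[AlS26]{AlS26}
V.~Alexeev and S.~Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}, arXiv:2609.15930 (2026).

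\bibitem[BrR18]{BrR18}
M.~Brassil and Z.~Reichstein, \emph{Hermite's theorem via Galois cohomology}, arXiv:1808.06144 (2018).

\bibitem[Chi06]{Chi06}
J.~Chipalkatti, \emph{On Hermite's invariant for binary quintics}, arXiv:math/0610639 (2006).

\bibitem[Cor87]{Cor87}
D.~F.~Coray, \emph{Cubic hypersurfaces and a result of Hermite}, Duke Math. J. \textbf{54} (1987), 657--670.

\bibitem[Her61]{Her61}
C.~Hermite, \emph{Sur l'invariant du dix-huiti\`eme ordre des formes du cinqui\`eme degr\'e}, J. Reine Angew. Math. \textbf{59} (1861), 304--305.

\bibitem[Jou67]{Jou67}
P.~Joubert, \emph{Sur l'\'equation du sixi\`eme degr\'e}, C. R. Acad. Sci. Paris \textbf{64} (1867), 1025--1029.

\bibitem[Kra06]{Kra06}
H.~Kraft, \emph{A result of Hermite and equations of degree 5 and 6}, J. Algebra \textbf{297} (2006), 234--253. We refer to the version arXiv:math/0403323.

\bibitem[Rei99]{Rei99}
Z.~Reichstein, \emph{On a theorem of Hermite and Joubert}, Canad. J. Math. \textbf{51} (1999), 69--95.

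\bibitem[Rei14]{Rei14}
Z.~Reichstein, \emph{Joubert's theorem fails in characteristic 2}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 773--777.

\bibitem[Ser73]{Ser73}
J.-P.~Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\end{thebibliography}

\end{document}
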